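\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Hyp}[Teo]{Hypothesis}
\newtheorem{Notation}[Teo]{Notation}
\newtheorem*{TeoIntro}{Theorem}
\numberwithin{equation}{Teo}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Holonomic $D$-modules with non-integral multiplicity}
\author{Claude}
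\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 13N10, 13A35, 16S32}

\begin{abstract}
In prime characteristic, the multiplicity of a holonomic $D$-module over a polynomial ring is defined by a limit that need not exist. We show that even when this limit exists, it need not be an integer. In every odd characteristic $p$ and in any number $n\geq 2$ of variables, each class in $\ZZ[1/p]/\ZZ$ contains the multiplicity of a holonomic module. The modules we construct are $F$-finite $F$-modules, and are iterated extensions of modules of multiplicity one.
\end{abstract}

\maketitle

\section{Introduction}

This article settles, in the negative, the question of whether the multiplicity of a holonomic $D$-module in prime characteristic is an integer whenever it exists.

Let $K$ be a field, let $R=K[x_1,\ldots,x_n]$, and let $\cF_\bullet$ be the Bernstein filtration on the ring $D$ of $K$-linear differential operators of $R$. If a $D$-module $M$ is generated by a finite-dimensional subspace $M_0$, its \emph{multiplicity} is
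$$e(M)=\lim_{i\to\infty}\frac{n!\,\dim_K \cF_iM_0}{i^n},$$
provided that the limit exists. In characteristic zero, the multiplicity of a holonomic module always exists, is additive on short exact sequences, and is an integer. These three facts give Bernstein's proof that holonomic modules have finite length \cite{Bj}.

In characteristic $p>0$ the ring $D$ is not Noetherian, and Hilbert polynomials are not available. Bavula nevertheless developed a theory of holonomic modules in this setting. He proved that they have finite length, and that the multiplicity of a \emph{finitely presented} holonomic module exists and is an integer \cite{Bav}. Finite presentation is a severe restriction, since it excludes $R$ itself. Lyubeznik gave a characteristic-free account of the theory, and asked which properties of the multiplicity survive in characteristic $p$ \cite{Lyu11}. Katzman, Lyubeznik, and Zhang showed that existence and additivity both fail \cite{KLZ}. To our knowledge, integrality has remained open.

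\subsection{Main Results}

We show that integrality fails as well, even among the $F$-finite $F$-modules of \cite{Lyu97}.

\begin{TeoIntro}[See Theorem \ref{Main}]
Let $K$ be a field of odd characteristic $p$, let $n\geq 2$, and let $\lambda\in\ZZ[1/p]$. There is a holonomic $D$-module $M$ over $K[x_1,\ldots,x_n]$ whose multiplicity exists and satisfies
$$e(M)\equiv\lambda \pmod{\ZZ}.$$
Moreover, $M$ is an $F$-finite $F$-module, and is an iterated extension of copies of $R$ and $H^1_{(x_1)}(R)$. For a suitable $M_0$ and all large $i$, $\dim_K\cF_iM_0$ is the sum of a polynomial and a periodic function of $i$.
\end{TeoIntro}

We build on an idea of \cite{KLZ}, used again recently in \cite{Zha}: one can prescribe the action of the operators of order $p^e$ on an extension separately for each $e$, and so alter the Hilbert function at every scale. For our modules in two variables, the numerator of the Hilbert series is $\sum_{e\geq0}P(T^{p^e})$ plus an integer polynomial, for a series $P$ that we call a \emph{symbol} of the module. Most of the work goes into producing enough symbols.

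\begin{TeoIntro}[See Propositions \ref{Poly} and \ref{Periodic}]
Let $p$ be odd, and let $\cI=T(1-T)\ZZ[T]$.
\begin{enumerate}
\item[(i)] If $P\in\cI$, then $\mu P$ is a symbol for some positive integer $\mu$ prime to $p$.
\item[(ii)] If $\ell>1$ is a power of $p$ and $d\geq\ell$, then some element of $\frac{T^d(1-T)^3}{1-T^\ell}+\cI$ is a symbol.
\end{enumerate}
\end{TeoIntro}

From these we assemble a symbol of the form $S(T)-S(T^p)$, where $S$ is a rational function with $S(1)\notin\ZZ$. The sum over $e$ then telescopes, and the multiplicity is congruent to $S(1)$ modulo $\ZZ$. The mechanism resembles Archimedes' quadrature, which expresses a parabola as a sum of rescaled periodic functions.

\subsection{Outline}
Section \ref{Prelim} fixes our conventions on $D$-modules (\ref{Dmod}) and $F$-modules (\ref{Fmod}). Section \ref{Key} introduces the extensions that we use, together with a formula for their Hilbert series. Polynomial symbols are constructed in Section \ref{SecPoly}, and symbols with a periodic part in Section \ref{SecPer}. The main theorem is proved in Section \ref{SecMain}.

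\section{Preliminaries}\label{Prelim}

Throughout, $K$ is a field of characteristic $p>0$. The letters $q$ and $q'$ range over the powers $1,p,p^2,\ldots$ of $p$.

\subsection{$D$-modules}\label{Dmod}
The ring $D$ has a $K$-basis consisting of the operators $\bx^\alpha\partial^{[\beta]}$ with $\alpha,\beta\in\NN^n$, where $\partial^{[\beta]}\bx^\gamma=\binom{\gamma}{\beta}\bx^{\gamma-\beta}$. Those with $|\alpha|+|\beta|\leq i$ span $\cF_i$, and $\cF_i\cF_j\subseteq\cF_{i+j}$. An operator of order less than $q$ commutes with $q$-th powers.

A $D$-module is \emph{holonomic} if it is the union of an ascending chain of subspaces $M_i$ with $\cF_iM_j\subseteq M_{i+j}$ and $\dim_KM_i=O(i^n)$ \cite{Bav,Lyu11}. Thus a module with finite multiplicity is holonomic. The filtrations given by two finite-dimensional generating subspaces are contained in shifts of one another, so neither the existence nor the value of $e(M)$ depends on $M_0$.

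Given an ascending chain $V_\bullet$ of finite-dimensional spaces with $V_i=0$ for $i<0$, we set
$$h(V_\bullet)=\sum_{i\geq0}\dim_K(V_i/V_{i-1})\,T^i.$$
The \emph{arrival time} of a vector is the least $i$ for which it lies in $V_i$. If each $V_i$ is spanned by part of a fixed basis, then $h(V_\bullet)$ is the generating function of the arrival times of the basis vectors.

\subsection{$F$-modules}\label{Fmod}
An \emph{$F$-module} is an $R$-module $M$ with an additive map $\varphi:M\to M$ such that $\varphi(rm)=r^p\varphi(m)$, and such that the induced map $F^*M\to M$ is bijective. It has a natural $D$-module structure, determined by
$$\delta\big(r\varphi^e(m)\big)=\delta(r)\varphi^e(m)\quad\text{for $\delta$ of order less than $p^e$}$$
\cite[Section 5]{Lyu97}. The modules $R$ and $H^1_{(x_1)}(R)=R_{x_1}/R$, with their $p$-th power maps, are $F$-finite $F$-modules, and the resulting $D$-module structures are the usual ones. The $F$-finite $F$-modules are closed under extensions \cite[Theorem 2.8]{Lyu97}.

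\section{A Family of Extensions}\label{Key}

\begin{Hyp}
Until Section \ref{SecMain}, $p$ is odd, $R=K[x,y]$, and $\bx^\alpha=x^{\alpha_1}y^{\alpha_2}$.
\end{Hyp}

\begin{Notation}\label{NotN}
Let $N$ be either $R^r$ or $(R_x/R)^r$. Its \emph{monomials} are the elements $x^ay^b\be_l$ in the first case and $x^{-a-1}y^b\be_l$ in the second, where $a,b\in\NN$ and $1\leq l\leq r$. Such a monomial has \emph{degree} $a+b$ and \emph{height} $b$. Let $N_i$ be the span of the monomials of degree at most $i$. Since $\partial_x^{[a]}x^{-1}=\pm x^{-a-1}$, we have $N_i=\cF_iN_0$ in both cases.

Let $v\mapsto v^{(q)}$ be the $K$-linear endomorphism of $N$ that substitutes $x^q,y^q$ for $x,y$. By Lucas' theorem,
\begin{equation}\label{Lucas}
\partial^{[\beta]}v^{(q)}=\big(\partial^{[\beta/q]}v\big)^{(q)}\ \text{ if } q\mid\beta,\qquad \partial^{[\beta]}v^{(q)}=0\ \text{ otherwise.}
\end{equation}
Every monomial has a unique expression $\bx^\alpha v^{(q)}$ in which $v$ is a monomial and $0\leq\alpha_1,\alpha_2<q$, and then
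\begin{equation}\label{Deg}
\big|\deg(\bx^\alpha v^{(q)})-q\deg v-|\alpha|\big|<q.
\end{equation}
\end{Notation}

\begin{Def}[The modules $M(W,\kappa)$]
Let $W\subseteq N$ be a finite set of elements with coefficients in $\FF_p$, and let $\kappa\geq1$. Define
$$M(W,\kappa)=N\oplus\bigoplus_{w\in W,\ 0\leq\rho<\kappa}Rz_{w,\rho},$$
where the $z_{w,\rho}$ are free generators. Extend the coordinatewise $p$-th power map $\varphi$ of $N$ by
$$\varphi(z_{w,\rho})=z_{w,\rho+1}\ \text{ for }\rho<\kappa-1,\qquad \varphi(z_{w,\kappa-1})=z_{w,0}-w.$$
Let $M_0$ be the span of $N_0$ and the $z_{w,\rho}$.
\end{Def}

The map $F^*M\to M$ induced by $\varphi$ is bijective on $N$ and on the free quotient $M/N$. Hence $M=M(W,\kappa)$ is an $F$-finite $F$-module, and as a $D$-module it is an extension of $R^{\kappa|W|}$ by $N$.

\begin{Lemma}\label{Action}
For $\beta\neq0$,
$$\partial^{[\beta]}z_{w,\rho}=\sum_{e\equiv\rho\bmod\kappa}\partial^{[\beta]}w^{(p^e)}.$$
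Consequently, $\cF_iM_0=V_i(W)\oplus\bigoplus_{w,\rho}R_{\leq i}\,z_{w,\rho}$, where $V_i(W)\subseteq N$ is spanned by $N_i$ and the elements $\bx^\alpha\partial^{[\beta]}z_{w,\rho}$ with $\beta\neq0$ and $|\alpha|+|\beta|\leq i$.
\end{Lemma}

\begin{proof}
By induction on $E$, each element $z_{w,\rho}-\sum_{e<E,\ e\equiv\rho}w^{(p^e)}$ lies in the image of $\varphi^E$. If $p^E>|\beta|$, then $\partial^{[\beta]}$ kills this element, and it also kills $w^{(p^e)}$ for $e\geq E$. Both statements follow.
\end{proof}

\begin{Def}[Symbol]
Let $M$ be a finite direct sum of modules $M(W,\kappa)$, and let $M_0$ be the sum of their generating subspaces. Set $Q_M=(1-T)^2h(\cF_\bullet M_0)$. A series $P\in T\ZZ[[T]]$ is a \emph{symbol of $M$} if
$$Q_M-\sum_qP(T^q)\in\ZZ[T].$$
We call $P$ a \emph{symbol} if it is a symbol of some such $M$.
\end{Def}

\begin{Rem}\label{SymbolRem}
A sum of symbols is a symbol. If $P$ is a symbol of $M$, then so is $P+f(T)-f(T^p)$ for every $f\in\ZZ[T]$. If $S\in\ZZ[[T]]$ and $S(T)-S(T^p)$ is a symbol of $M$, then $Q_M-S\in\ZZ[T]$. Finally, by Lemma \ref{Action}, the module $M=M(W,\kappa)$ satisfies $Q_M=\kappa|W|+(1-T)^2h(V_\bullet(W))$.
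\end{Rem}

We will compute $h(V_\bullet(W))$ by cutting $N$ into bands according to height, in such a way that a single scale $q$ governs each band.

\begin{Def}[Template]
Let $c\geq1$, and let $H>p(c+1)$ be a power of $p$. A \emph{template of type $(H,c)$} is an ascending chain of subspaces $U_t\subseteq N$, with $U_t=0$ for $t\leq0$, such that
$$y^HN\cap N_{t+H-c}\ \subseteq\ U_t\ \subseteq\ y^HN\cap N_{t+(p-1)H}\quad\text{for all }t.$$
Let $\overline U_t$ be the image of $U_t$ in $N/y^{pH}N$, and set
$$U^{q}_i=\bigoplus_{0\leq\alpha_1,\alpha_2<q}\bx^\alpha\big(U_{\lfloor(i-|\alpha|)/q\rfloor}\big)^{(q)},\qquad V_i(U)=N_i+\sum_qU_i^q,\qquad P_U=(1-T)^2h(\overline U_\bullet).$$
\end{Def}

We say that $U$ is \emph{generated} by elements $g$ with \emph{costs} $t(g)$ if each $U_t$ is spanned by the $\bx^\alpha g$ with $|\alpha|+t(g)\leq t$. In that case, $U_i^q$ is spanned by the $\bx^\alpha g^{(q)}$ with $|\alpha|+q\,t(g)\leq i$.

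\begin{Prop}\label{Stack}
If $U$ is a template of type $(H,c)$, then
\begin{equation}\label{Sandwich}
y^{Hq}N\cap N_{i+(H-c-1)q}\ \subseteq\ U_i^q\ \subseteq\ y^{Hq}N\cap N_{i+((p-1)H+1)q},
\end{equation}
and $(1-T)^2h(V_\bullet(U))=r(1-T^H)+\sum_qP_U(T^q)$.
\end{Prop}

\begin{proof}
The inclusions follow from the definition of a template and \eqref{Deg}. Since $H>p(c+1)$, we have $((p-1)H+1)/p\leq H-c-1$. Therefore
$$N_i+\sum_{q'<q}U_i^{q'}\subseteq N_{i+(H-c-1)q},$$
and any element of the left side that lies in $y^{Hq}N$ belongs to $U_i^q$. Hence $V_i(U)\cap y^{Hq}N=\sum_{q'\geq q}U_i^{q'}$. Modulo $y^{pHq}N$, this space equals the image of $U_i^q$, and these images have Hilbert series
$$\Big(\frac{1-T^q}{1-T}\Big)^2h(\overline U_\bullet)(T^q)=\frac{P_U(T^q)}{(1-T)^2}.$$
Modulo $y^HN$, the space $V_i(U)$ equals the image of $N_i$, which contributes $r(1-T^H)/(1-T)^2$. Adding these contributions gives the formula.
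\end{proof}

\section{Polynomial Symbols}\label{SecPoly}

In this section $N=R^r$, and the elements of $W$ do not involve $x$.

\begin{Lemma}\label{Zone}
Let $L>1$ and $H>p(L+1)$ be powers of $p$, and set $G=(p-1)H$. Let $W'\subseteq y^H\FF_p[y]^r$ be a finite set of vectors of degree less than $G$. Let $Z_t$ be the subspace of $Z=(y^HK[y]/y^GK[y])^r$ spanned by
$$y^b\partial_y^{[j]}w,\qquad w\in W',\quad 1\leq j<H,\quad b+j\leq t.$$
If $Z_L=Z$, then $(1-T)h(Z_\bullet)+r(T+T^2-T^3-T^H)$ is a symbol.
\end{Lemma}

\begin{proof}
Let $W=W'\cup\{y^{G+2}\be_1,\ldots,y^{G+2}\be_r\}$. Let $U$ be generated by the $\partial_y^{[j]}w$, with cost $j$, for $w\in W$ and $1\leq j<H$. Then $U_t=\bigoplus_ax^aU'_{t-a}$, where $U'_t=U_t\cap K[y]^r$.

The elements of $U'_t$ are divisible by $y^H$ and have degree at most $G+t$. The vector $y^{G+2}\be_l$ contributes $2y^{G+1}\be_l$ with cost $1$ and $y^G\be_l$ with cost $2$. It follows that $U'_t\cap y^GK[y]^r$ is spanned by the $y^{G+1}\be_l$ if $t=1$, and by the $y^{G+b}\be_l$ with $0\leq b\leq t$ if $t\geq2$. Since $Z_L=Z$, for $t\geq L$ the space $U'_t$ consists of all vectors divisible by $y^H$ of degree at most $G+t$. Thus $U$ is a template of type $(H,L)$, and
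$$P_U=(1-T)\big(h(Z_\bullet)+r(T+2T^2+T^3+\cdots+T^{H-1})\big),$$
which is the series in the statement.

Choose $\kappa$ with $p^\kappa\geq pH$. By \eqref{Lucas}, if $\beta\neq0$ and $\partial^{[\beta]}w^{(q)}\neq0$, then $\beta_1=0$ and $q\leq\beta_2<pHq$. So each sum in Lemma \ref{Action} has at most one nonzero term. Hence $V_i(W)$ is spanned by $N_i$ and the elements $\bx^\alpha(\partial_y^{[j]}w)^{(q)}$ with $j\geq1$ and $|\alpha|+qj\leq i$. If $j\geq H$, the monomials of $\partial_y^{[j]}w$ of height less than $H$ lie in $N_j$, and the others lie in $U_j$. Therefore $V_i(W)=V_i(U)$, and Proposition \ref{Stack} applies.
\end{proof}

The next lemma provides a filtration whose graded pieces grow steadily and then stop at exactly a power of $p$.

\begin{Lemma}\label{Even}
Let $L>1$ be a power of $p$, let $r=(L-1)/2$, and let $w=\sum_{l=1}^ry^{2l}\be_l$. The vectors $y^b\partial_y^{[j]}w$ with $j\geq1$ and $b+j\leq L-1$ form a basis of $(K[y]/(y^L))^r$.
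\end{Lemma}

\begin{proof}
There are $L(L-1)/2=rL$ such vectors, so it suffices to prove that they are independent. Give $y$ weight $1$ and $\be_l$ weight $-2l$. Then $y^b\partial_y^{[j]}w$ has weight $b-j$, so we may fix $s=b-j$. A linear relation in weight $s$ gives a function
$$f(u)=\sum_{j=\max(1,-s)}^{m}c_j\binom uj,\qquad m=\Big\lfloor\frac{L-1-s}2\Big\rfloor,$$
on $\NN$ that vanishes at every even $u<L$ with $u+s<L$. This function has period $L$, and we must show that it is zero.

If $s\geq0$, then $f$ vanishes at $0,2,\ldots,2m$. The $(m+1)$-st finite difference of $l\mapsto f(2l)$ is zero, so $f$ vanishes at all even integers. Since $L$ is odd, $f=0$.

If $s<0$, set $A(X)=\sum_{u<L}f(u)X^u$. By periodicity,
$$\sum_{u<L}\binom ujX^u=\frac{(1-X^L)X^j}{(1-X)^{j+1}}=X^j(1-X)^{L-1-j},$$
so $A$ is divisible by $X^{-s}(1-X)^{L-1-m}$. Only odd powers of $X$ occur in $A$. Hence $A$ is also divisible by $(1+X)^{L-1-m}$, and it has degree at most $L-2$. Since $-s+2(L-1-m)\geq L-1$, we get $A=0$.
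\end{proof}

\begin{Notation}
Let $\cI=T(1-T)\ZZ[T]$, and let $\cG$ be its quotient by the subgroup of all $f(T)-f(T^p)$ with $f\in\ZZ[T]$. Write $\eps_d$ for the class of $T^d-T$. Then $\eps_1=0$ and $\eps_{pd}=\eps_d$, and $\cG$ is free on the $\eps_d$ with $d>1$ prime to $p$. Let $\Sigma\subseteq\cG$ be the set of classes of the symbols in $\cI$. By Remark \ref{SymbolRem}, $\Sigma$ is closed under addition, and every representative of a class in $\Sigma$ is a symbol.
\end{Notation}

A \emph{block} of length $L$ and rank $r$ is a finite set of vectors $w\in\FF_p[y]^r$ of degree less than $L$. It filters $(K[y]/(y^L))^r$ by the spans of the $y^b\partial_y^{[j]}w$ with $j\geq1$ and $b+j\leq t$. The \emph{class} of the block is the class in $\cG$ of $1-T$ times the Hilbert series of this filtration. We use three kinds of blocks, in which $L>1$ is a power of $p$.

\begin{enumerate}
\item[(A)] $A(L,a)=\{y,y^2,\ldots,y^a\}$, where $2\leq a<L$ and $p\nmid a$. For $b<a$, the monomial $y^b$ arrives at time $1$ if $p\nmid b+1$, and at time $2$ otherwise. For $b\geq a$, it arrives at time $b-a+2$. So the class lies in $-\eps_{L-a+2}+\ZZ\eps_2+\ZZ\eps_3$. For $L=p$, it equals $-(a-1)\eps_2-\eps_{p-a+2}$.
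\item[(B)] $B(a)=\{y^a\}$, of length $p$, where $2\leq a\leq(p+1)/2$. Here $y^b$ arrives at time $a-b$ if $b<a$, and at time $b-a+2$ otherwise. The class is $\eps_2-\eps_{a+1}-\eps_{p-a+2}$.
\item[(C)] $C(L)=\{w\}$, with $w$ as in Lemma \ref{Even}. The Hilbert series is $\sum_{t<L}tT^t$, so the class is $\eps_2+\eps_3+\cdots+\eps_{L-1}$.
\end{enumerate}

\begin{Lemma}\label{Blocks}
Let $H>p(L+1)$ be a power of $p$, and let $k=(p-2)H/L$. Take $k$ of the blocks above, of length $L$ and rank $r$, with classes $s_1,\ldots,s_k$. If they are all equal, or all of kind \textup{(A)}, then
$$s_1+\cdots+s_k+r(\eps_2-\eps_3)\in\Sigma.$$
\end{Lemma}

\begin{proof}
Multiply the $\nu$-th block by $y^{H+(\nu-1)L}$, and let $W'$ be the union of the results. By Lemma \ref{Zone}, it suffices to show that $Z_L=Z$ and that $h(Z_\bullet)$ is the sum of the Hilbert series of the blocks. The filtration of each block is exhausted at time $L-1$. So we need only consider times $t<L$, and at these times all the operators involved commute with $y^L$.

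For kind (C), the spanning vectors of $Z_{L-1}$ form a basis of $Z$, by Lemma \ref{Even} applied to the successive quotients of $Z$ by powers of $y^L$. For the other two kinds, each $Z_t$ is spanned by monomials. An element $y^{a'}$ of one block reaches the monomial $y^b$ of a later block no sooner than time $b+L-a'+2$. This is no earlier than the arrival time listed above: for (A) it is at least $b+3$, and for (B) we have $2a\leq p+1$. So the arrival times are unchanged.
\end{proof}

\begin{Prop}\label{Poly}
For every $P\in\cI$, there is a positive integer $\mu$ prime to $p$ such that $\mu P$ is a symbol.
\end{Prop}

\begin{proof}
Fix a power $L>1$ of $p$. Let $\cG_L$ be the subgroup generated by the $\eps_d$ with $d\leq L$, and let $\Sigma_L=\Sigma\cap\cG_L$. It suffices to show that $\Sigma_L$ is a subgroup of $\cG_L$ of finite index prime to $p$.

Let $\psi$ be a linear functional on $\cG_L\otimes\RR$ that is nonnegative on $\Sigma_L$, and write $\psi_d=\psi(\eps_d)$. We claim that $\psi=0$. If one of our blocks has class $s\in\cG_L$, then $ks+r(\eps_2-\eps_3)\in\Sigma_L$ for arbitrarily large $k$ by Lemma \ref{Blocks}, so $\psi(s)\geq0$.

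The block $A(p,2)$ gives $\psi_2\leq0$. The blocks $B(a)$ give $\psi_d+\psi_{p+3-d}\leq\psi_2$ for $3\leq d\leq p$, and hence $\psi_3+\cdots+\psi_p\leq0$. The block $C(p)$ gives $\psi_2+\cdots+\psi_p\geq0$. Thus
$$\psi_2=0\quad\text{and}\quad\psi_3+\cdots+\psi_p=0.$$
The blocks $A(p,a)$ now give $\psi_d\leq0$ for $3\leq d\leq p$, so $\psi_3=0$. For $2\leq d\leq L$, the block $A(pL,pL-pd+2)$ has class in $-\eps_d+\ZZ\eps_2+\ZZ\eps_3$, so $\psi_d\leq0$. Finally, $C(L)$ gives $\psi_2+\cdots+\psi_L\geq0$. This proves the claim.

The convex cone spanned by $\Sigma_L$ therefore lies in no closed half-space, and so it is all of $\cG_L\otimes\RR$. In particular, if $s\in\Sigma_L$, then $-s$ is a nonnegative rational combination of elements of $\Sigma_L$. Hence $-us\in\Sigma_L$ for some integer $u\geq1$, and $-s=(u-1)s+(-us)\in\Sigma_L$. Thus $\Sigma_L$ is a group.

It remains to show that $\Lambda=\Sigma_L+p\cG_L$ equals $\cG_L$. The number $k$ in Lemma \ref{Blocks} is divisible by $p$, so taking $k$ copies of $A(p,2)$ shows that $\eps_2-\eps_3\in\Lambda$. If two blocks of kind (A) have the same length and have classes in $\cG_L$, then exchanging a single block in Lemma \ref{Blocks} shows that the difference of their classes lies in $\Sigma_L$. For $A(p,2)$ and $A(p,p-1)$, this difference is $(p-3)\eps_2+\eps_3$. Hence $(p-2)\eps_2\in\Lambda$, and so $\eps_2,\eps_3\in\Lambda$. Comparing $A(pL,2)$ with $A(pL,pL-pd+2)$ now gives $\eps_d\in\Lambda$ for all $2\leq d\leq L$.
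\end{proof}

\section{Symbols with a Periodic Part}\label{SecPer}

In this section $N=(R_x/R)^r$. Operators $\partial_x^{[\beta]}$ of arbitrarily high order now act nontrivially on $W$, and this is the source of periodicity. It also means that the sums in Lemma \ref{Action} mix different scales. We first show that the mixing is harmless in the simplest case.

\begin{Lemma}\label{Mixing}
Let $\ell\geq1$ and $J=p^\kappa\geq3\ell$ be powers of $p$. Let $N=R_x/R$ and $W=\{x^{-\ell}y^H\}$. If $H$ is a sufficiently large power of $p$, then $M(W,\kappa)$ has a symbol in $\cI$.
\end{Lemma}

\begin{proof}
Write $w=x^{-\ell}y^H$ and $V_i=V_i(W)$. If $\beta_2\neq0$, then $\partial^{[\beta]}w^{(q)}$ vanishes unless $\beta_2=Hq$, and in that case it lies in $N_{|\beta|}$. So only derivatives in $x$ matter, and for the rest of the proof $\beta$ is an integer. For each multiple $\beta\geq0$ of $\ell q$, set
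$$g(q,\beta)=\partial_x^{[\beta]}w^{(q)}=\pm x^{-\beta-\ell q}y^{Hq}.$$
For other values of $\beta$ this derivative is zero. Call $(q,\beta)$ \emph{primitive} if $\ell q\mid\beta$ and $J\ell q\nmid\beta$. By Lemma \ref{Action}, $V_i$ is spanned by $N_i$ and the elements $\bx^\alpha\widetilde g(q,\beta)$ with $(q,\beta)$ primitive and $|\alpha|+\beta\leq i$, where
$$\widetilde g(q,\beta)=g(q,\beta)+g(q/J,\beta)+g(q/J^2,\beta)+\cdots$$
and the sum stops when the first argument ceases to be an integer.

Let $U$ be generated by the $g(1,\beta)$, with cost $\beta$, for $(1,\beta)$ primitive. The monomial $x^{-a-1}y^{H+b}$ arrives in $U$ at time $\theta(a)+b$. Here $\theta(a)=2\beta+\ell-1-a$, for the least $\beta$ such that $(1,\beta)$ is primitive and $\beta+\ell>a$. Since $a-\ell<\theta(a)\leq a+3\ell$, the chain $U$ is a template of type $(H,3\ell)$. Since $\theta(a+J\ell)=\theta(a)+J\ell$,
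$$P_U=(1-T)\,\frac{1-T^{(p-1)H}}{1-T^{J\ell}}\sum_{a<J\ell}T^{\theta(a)},$$
and this lies in $\cI$ once $J\ell$ divides $H$. By Proposition \ref{Stack}, it suffices to prove that $\dim_KV_i=\dim_KV_i(U)$.

The space $V_i(U)$ is spanned by monomials. Each of them either lies in $N_i$ or is, up to sign, the term of greatest height in some $\bx^\alpha\widetilde g(q,\beta)\in V_i$. Hence $\dim_KV_i\geq\dim_KV_i(U)$.

For the reverse inequality, we first show by induction on $q$ that
\begin{equation}\label{Slack}
g(q,\beta)\in V_{\beta+q}\ \text{ if $(q,\beta)$ is primitive},\qquad g(q,\beta)\in V_{\beta+3\ell q}\ \text{ in all cases}.
\end{equation}
In the primitive case, the other terms of $\widetilde g(q,\beta)$ lie in $V_{\beta+q}$ by induction, since $3\ell\leq J$. Otherwise $(q,\beta+\ell q)$ is primitive, and $g(q,\beta)=\pm x^{\ell q}g(q,\beta+\ell q)$. This proves \eqref{Slack}. In particular, $U_i^q\subseteq V_{i+q}$ for all $i$ and $q$.

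Consider a spanning element $\xi=\bx^\alpha\widetilde g(q,\beta)$, with $|\alpha|+\beta=i$, and its top term $\xi_0=\bx^\alpha g(q,\beta)$. Call $\xi$ \emph{essential} if $\xi_0$ is nonzero, has height less than $pHq$, and is not a multiple of $g(q,\beta')$ for any primitive $(q,\beta')$ with $\beta'<\beta$. We claim that if $\xi$ is not essential, then $\xi\in V_{i-1}$.

Suppose first that $\alpha_2\geq(p-1)Hq$. Each nonzero term $\bx^\alpha g(q',\beta)$ of $\xi$ has height at least $pHq'$ and degree at most $i+(H+\ell)q'$. For large $H$, \eqref{Sandwich} places it in $U^{pq'}_{i-2pq'}\subseteq V_{i-1}$.

In the remaining case, $\xi_0$ is zero or is a multiple of some $g(q,\beta')$ as above. Then $\alpha_1\geq q$, and $\xi_0\in U^q_{i-2q}\subseteq V_{i-1}$. For the other terms, where $q'\leq q/J$, \eqref{Slack} gives
$$x^qg(q',\beta)=\pm g(q',\beta-q)\in V_\beta,$$
so $\bx^\alpha g(q',\beta)\in V_{i-q}$. The claim follows.

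Likewise, a monomial of $N_i$ of height at least $H$ lies in $U^1_{i-2}\subseteq V_{i-1}$. By induction on $i$, the space $V_i$ is therefore spanned by the monomials of $N_i$ of height less than $H$, together with the essential elements for which $|\alpha|+\beta\leq i$. An essential element is determined by the monomial in its top term, which lies in $V_i(U)$ and has height at least $H$. Hence $\dim_KV_i\leq\dim_KV_i(U)$.
\end{proof}

\begin{Prop}\label{Periodic}
Let $\ell>1$ be a power of $p$, and let $d\geq\ell$. Then some element of
$$\frac{T^d(1-T)^3}{1-T^\ell}+\cI$$
is a symbol.
\end{Prop}

\begin{proof}
Set $m=d-\ell+2$, so that $2\leq m<d$. Choose $\kappa$ with $p^\kappa>\max(d,3\ell)$, and then let $H$ be a sufficiently large power of $p$. Let $N=(R_x/R)^{d+3}$, with coordinate vectors $\be_1,\ldots,\be_d,\bff_1,\bff_2,\bff_3$, and let $N'$ be the summand corresponding to the $\be_l$. Let $W=\{w_1,w_2,w_3\}$, where $w_s=x^{-\ell_s}y^H(\bff_s+\bv_s)$ and
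$$(\ell_1,\bv_1)=\Big(\ell,\ \sum_{l=1}^dy^l\be_l\Big),\qquad(\ell_2,\bv_2)=(1,\ y^m\be_d),\qquad(\ell_3,\bv_3)=(1,\ y^{m+1}\be_d).$$
The quotient $M(W,\kappa)/N'$, with the image of $M_0$, is the direct sum of three modules covered by Lemma \ref{Mixing}. So it has a symbol in $\cI$, and it remains to compute the Hilbert series of $V_\bullet(W)\cap N'$.

\emph{Step 1: a template in $N'$.} Let $U$ be generated by the $\partial^{[\gamma]}w_s$ with $1\leq\gamma_2\leq d$, with cost $|\gamma|$. These elements lie in $y^HN'$. The vectors
$$\bu_j=\partial_y^{[j]}\bv_1=\sum_{l\geq j}\binom ljy^{l-j}\be_l,\qquad1\leq j\leq d,$$
form a basis of $K[y]^d$, and $\bu_d=\be_d$. Each $U_t$ is spanned by part of the $K$-basis $\{x^{-a-1}y^{H+b}\bu_j\}$ of $y^HN'$.

Let $a_0$ be the remainder of $a$ modulo $\ell$, and set $\overline a=a+\ell-1-2a_0$. The map $a\mapsto\overline a$ is a permutation of $\NN$. Starting from $w_1$, the vector $x^{-a-1}y^{H+b}\bu_j$ is first reached at time $\overline a+b+j$. The elements $w_2$ and $w_3$ reach only the vectors with $j=d$. They do so at time $a+\eta(b)$, where
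$$\eta(b)=\min\Big\{b-m'+2j'\ \Big|\ m'\in\{m,m+1\},\ \max(1,m'-b)\leq j'\leq m',\ p\nmid\tbinom{m'}{j'}\Big\}.$$
We have $\eta(0)=m$. Taking $m'$ prime to $p$ and $j'=m'-1$ shows that $\eta(b)\leq b+m-1$ for $b\geq1$. On the other hand,
$$\overline a+b+d=a+b+m-1+2(\ell-1-a_0).$$
So for $j=d$ the arrival time is $a+\eta(b)$, except that it is one less when $b=0$ and $a_0=\ell-1$.

Since $\be_l$ is a linear combination of the $y^{j-l}\bu_j$ with $j\geq l$, these arrival times show that $U$ is a template of type $(H,\ell+2d)$ in $N'$. They also give
$$h(\overline U_\bullet)=\frac1{1-T}\sum_{b<(p-1)H}\Big(T^{\eta(b)}+\sum_{j=1}^{d-1}T^{b+j}\Big)+\frac{T^d(1-T)}{1-T^\ell}.$$
Thus $P_U\in T^d(1-T)^3/(1-T^\ell)+\cI$. By Proposition \ref{Stack}, the next step completes the proof.

\emph{Step 2: $V_i(W)\cap N'=V_i(U)$.} Suppose that $\beta_2\neq0$. A nonzero term $\partial^{[\beta]}w_s^{(q)}$ has either $\beta_2\geq Hq$, in which case it lies in $N_{|\beta|}$, or $q\leq\beta_2\leq dq$. Since $p^\kappa>d$, each sum in Lemma \ref{Action} has at most one term of the second kind. Hence $V_i(W)$ is spanned by $N_i$, by $V_i(U)$, and by the elements $\bx^\alpha\partial^{[\beta]}z_{w_s,\rho}$ with $\beta_2=0$, $\beta_1>0$, and $|\alpha|+\beta_1\leq i$.

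An element $\xi\in V_i(W)\cap N'$ is therefore congruent modulo $V_i(U)$ to a finite sum
$$\sum_{s=1}^3\Big(\zeta_s\bff_s+\sum_q\zeta_{s,q}\big(\bff_s+\bv_s^{(q)}\big)\Big),\qquad \zeta_s,\zeta_{s,q}\in R_x/R.$$
Here the monomials of $\zeta_s$ have degree at most $i$, and those of $\zeta_{s,q}$ have height at least $Hq$ and degree at most $i+(H+\ell)q$. Since $\xi\in N'$, we have $\zeta_s+\sum_q\zeta_{s,q}=0$ for each $s$. It thus suffices to show that $\omega\bv_s^{(q)}\in V_i(U)$ for each monomial $\omega$ of $\zeta_{s,q}$.

If $\omega$ has height at least $pHq$, then $\omega\bv_s^{(q)}$ lies in $y^{pHq}N'\cap N'_{i+(H+\ell+d)q}$. For large $H$, this space is contained in $U_i^{pq}$ by \eqref{Sandwich}. Otherwise $\omega$ occurs in no $\zeta_{s,q'}$ with $q'>q$, so it must occur in $\zeta_s$ or in some $\zeta_{s,q'}$ with $q'<q$. Then $\omega\bv_s^{(q)}\in y^{Hq}N'$ has degree at most $i+((H+\ell)/p+d)q$. For large $H$, it lies in $U_i^q$, again by \eqref{Sandwich}.
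\end{proof}

\section{Non-integral Multiplicities}\label{SecMain}

\begin{Teo}\label{Main}
Let $K$ be a field of odd characteristic $p$, let $R=K[x_1,\ldots,x_n]$ with $n\geq2$, and let $\lambda\in\ZZ[1/p]$. There is an $F$-finite $F$-module $M$, generated over $D$ by a finite-dimensional subspace $M_0$, such that:
\begin{enumerate}
\item[\emph{(i)}] $M$ has a finite filtration by $D$-submodules whose factors are copies of $R$ and $H^1_{(x_1)}(R)$;
\item[\emph{(ii)}] for large $i$, $\dim_K\cF_iM_0$ is the sum of a polynomial of degree at most $n$ and a periodic function of $i$;
\item[\emph{(iii)}] $M$ is holonomic, $e(M)$ exists, and $e(M)\equiv\lambda\pmod\ZZ$.
\end{enumerate}
\end{Teo}

\begin{proof}
Suppose first that $n=2$. Choose a power $s>1$ of $p$ with $s\lambda\in\ZZ$. Set $u=ps$ and $\ell=u^2$, and define
$$S(T)=\frac{1-T^u}{1-T^{us}},\qquad\Delta(T)=S(T)-S(T^p).$$
Then $S(1)=1/s$ and $\Delta(0)=\Delta(1)=0$. We can write $\Delta=f(T^u)/(1-T^\ell)$ with $f\in\ZZ[X]$, and $(1-X)^2$ divides $f$ because $\Delta(1)=0$. Since $\ell=u^2$, we have
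$$(1-T^u)^2\equiv(1-T)(1-T^\ell)\pmod{(1-T)^3}$$
in $\ZZ[T]$. Hence, for some $g\in\ZZ[T]$,
$$\Delta\in\frac{g(T)(1-T)^3}{1-T^\ell}+\ZZ[T].$$
This remains true if we change $g$ by a multiple of $1+T+\cdots+T^{\ell-1}$. So we may assume that $g$ is a combination of $T^\ell,\ldots,T^{2\ell-1}$ with nonnegative integer coefficients.

By Proposition \ref{Periodic}, $\Delta-P$ is then a symbol for some $P\in\ZZ[T]$. Both $\Delta$ and the symbols of that proposition vanish at $0$ and at $1$, so $P\in\cI$. By Proposition \ref{Poly}, $\mu P$ is a symbol for some positive integer $\mu$ prime to $p$. Therefore
$$\mu\Delta=\mu(\Delta-P)+\mu P$$
is a symbol. Since $\mu$ is invertible modulo $s$, it has a positive multiple $\mu'$ with $\mu'/s\equiv\lambda\pmod\ZZ$. Let $M$ be a module with symbol $\mu'\Delta$. It is an $F$-finite $F$-module satisfying (i) by construction, and $Q_M\in\mu'S+\ZZ[T]$ by Remark \ref{SymbolRem}.

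For general $n$, replace this module by its tensor product over $K$ with $K[x_3,\ldots,x_n]$, generated by $M_0\otimes1$. This is again an $F$-finite $F$-module satisfying (i), and its Hilbert series is that of the original module divided by $(1-T)^{n-2}$. In all cases, then,
$$\sum_{i\geq0}\dim_K(\cF_iM_0)\,T^i=\frac{Q(T)}{(1-T)^{n+1}}\quad\text{for some }Q\in\mu'S+\ZZ[T].$$
Apart from $T=1$, the poles of this rational function are simple and lie at roots of unity. Its partial fraction expansion gives (ii), and shows that $\dim_K\cF_iM_0=Q(1)\,i^n/n!+O(i^{n-1})$. Thus $M$ is holonomic, and
$$e(M)=Q(1)\equiv\mu'/s\equiv\lambda\pmod\ZZ.\qedhere$$
\end{proof}

\begin{Rem}
The construction does not cover $p=2$ or $n=1$. Section \ref{SecPoly} uses that $p$ is odd, most visibly in Lemma \ref{Even}. Section \ref{SecPer} needs one variable to separate the scales and another to create periodicity. The periods that arise there are powers of $p$, and we do not know whether a multiplicity can lie outside $\ZZ[1/p]$.
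\end{Rem}

\begin{thebibliography}{KLZ12}

\bibitem[Bav09]{Bav}
V.~V. Bavula.
\newblock Dimension, multiplicity, holonomic modules, and an analogue of the inequality of Bernstein for rings of differential operators in prime characteristic.
\newblock \emph{Represent. Theory}, 13:182--227, 2009.

\bibitem[Bj\"o79]{Bj}
J.-E. Bj\"ork.
\newblock \emph{Rings of differential operators}.
\newblock North-Holland, Amsterdam, 1979.

\bibitem[KLZ12]{KLZ}
M.~Katzman, G.~Lyubeznik, and W.~Zhang.
\newblock Two interesting examples of $D$-modules in characteristic $p>0$.
\newblock \emph{Bull. Lond. Math. Soc.}, 44:1116--1122, 2012.

\bibitem[Lyu97]{Lyu97}
G.~Lyubeznik.
\newblock $F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$.
\newblock \emph{J. Reine Angew. Math.}, 491:65--130, 1997.

\bibitem[Lyu11]{Lyu11}
G.~Lyubeznik.
\newblock A characteristic-free proof of a basic result on $\mathcal D$-modules.
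\newblock \emph{J. Pure Appl. Algebra}, 215:2019--2023, 2011.

\bibitem[Zha26]{Zha}
W.~Zhang.
\newblock Keller maps and holonomic $D$-modules.
\newblock Preprint, arXiv:2609.10180, 2026.

\end{thebibliography}

\end{document}
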